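# The generalised Helfrich flow of closed curves: sharp growth conditions, blow-up and convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wheeler proved global existence for the generalised Helfrich flow of closed curves in $\mathbb R^n$ when the ambient vector field $c$ is affine, subject to a sign or smallness condition, and the ambient function $f$ is bounded in $C^\infty$. We prove global existence for nonlinear, unbounded data under an Osgood growth condition, and show that this condition is sharp in every dimension $n\ge3$. In particular, the flow is global for all polynomial data of degree at most five, while for $n\geq4$ a field of degree six produces a finite-time singularity. For plane curves of nonzero rotation number, no condition on $c$ is needed. We also prove full convergence for all affine data, and show that bounded flows with smooth data need not converge.

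## 1. Introduction

Let $n\ge2$ and $\lambda\ge0$, and let $c:\mathbb R^n\to\mathbb R^n$ and $f:\mathbb R^n\to\mathbb R$ be smooth. For a smooth immersion $\gamma:\mathbb S=\mathbb R/\mathbb Z\to\mathbb R^n$ with unit tangent $\tau$, curvature vector $\kappa=\partial_s\tau$ and length $L$, set
$$
\mathcal H(\gamma)=\frac12\int|\kappa-c(\gamma)-f(\gamma)\tau|^2\,ds+\lambda L .
$$
The *generalised Helfrich flow* is the gradient flow $\partial_t\gamma=V:=-\nabla_{L^2(ds)}\mathcal H(\gamma)$.

Written as a normal graph, this is a quasilinear parabolic system with the same leading part as the elastic flow. We use the standard local theory (see [DKS] and [W, Theorem 1.3]): every smooth closed immersed curve $\gamma_0$ generates a unique maximal smooth solution $\gamma_t$, $0\le t<T$. We write $\tilde\gamma_t$ for the constant-speed reparametrisation with $\tilde\gamma_t(0)=\gamma_t(0)$.

### Known results

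For $c=0$ and constant $f$, the flow is the elastic flow. Dziuk, Kuwert and Schätzle [DKS] proved global existence and, for $\lambda>0$, subconvergence modulo translations. Full convergence is treated in [W], and by Mantegazza and Pozzetta [MP] and Pozzetta [P]. Dall'Acqua and Pozzi [DP] studied open curves with a constant spontaneous curvature vector.

To my knowledge, the best result for nonconstant data is Wheeler's [W, Theorem 1.6]. (Numbering refers to the arXiv version.) It gives $T=\infty$, and subconvergence modulo translations to a critical point of a limiting functional, provided that:

* $\lambda>0$;
* $c(x)=\mathbb Lx+M$, where $\mathbb L$ is positive semidefinite or $|\mathbb L|\le\lambda$;
* $f$ and all its derivatives are bounded.

Under these assumptions, [W, Theorem 1.9] also asserts full convergence if (i) $c$ and $f$ are constant, (ii) $\mathbb L$ is invertible, or (iii) $|f|$ is sufficiently large on a sufficiently thick annulus.

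### New results

A *gauge* is a nondecreasing function $\omega:[0,\infty)\to[1,\infty)$. It is an *Osgood gauge* if $\int_0^\infty dr/\omega(r)=\infty$.

**Theorem 1 (global existence).** *Let $n\ge2$ and $\lambda\ge0$, and let $\omega$ be an Osgood gauge. Assume one of the following.*

**(A)** *$|c(x)|\le\omega(|x|)^2$ for all $x$, and $f$ is arbitrary.*

**(B)** *There are smooth decompositions $c=c_1+c_2$ and $f=f_1+f_2$ such that, for all $x$ and all unit vectors $\xi$,*
$$
|c_1(x)|+|f_1(x)|\le\omega(|x|)^2,\qquad
\langle Dc_2(x)\xi,\xi\rangle+\langle\nabla f_2(x),\xi\rangle\ge-\omega(|x|)^4 .
$$

*Then $T=\infty$ for every initial curve, and there is a constant $C$ such that*
$$
\int_0^{\max|\gamma_t|}\frac{dr}{\omega(r)}\le C(1+\sqrt t)\qquad\text{for all }t\ge0. \tag{1}
$$

With $\omega(r)=C(1+r)$, condition (B) covers all polynomial $c,f$ of degree at most five. For such $f$ it also covers every monotone field $c$, however fast it grows. The next theorem shows that the conclusion fails for every gauge that is not Osgood.

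**Theorem 2 (sharpness).** *Let $\lambda\ge0$ and $f=0$. For each of the following fields $c$ there is a round circle whose flow has $T<\infty$, with $\min|\kappa|\to\infty$ and $\min|\gamma_t|\to\infty$ as $t\uparrow T$.*

(a) *For any $n\ge3$ and any gauge with $\int_0^\infty dr/\omega<\infty$, a suitable smooth field satisfying both $|c(x)|\le\omega(|x|)^2$ and $|Dc(x)|\le\omega(|x|)^4$.*

(b) *For any $n\ge4$, the polynomial field of degree six*
$$
c(x)=\big(-x_3^5x_1,\;-x_3^5x_2,\;x_3x_4,\;x_3(x_4^5-x_3),\;0,\dots,0\big).
$$

The plane behaves differently.

**Theorem 3 (plane curves).** *Let $n=2$ and $\lambda>0$, and let $c$ be any smooth vector field. Suppose that $|f(x)|\le\omega(|x|)$ for an Osgood gauge $\omega$. If $\gamma_0$ has nonzero rotation number, for example if it is embedded, then $T=\infty$ and (1) holds.*

For the asymptotic behaviour, let
$$
\Gamma=\{p\in\mathbb R^n:\ c(\cdot+p)=c,\ f(\cdot+p)=f\}
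$$
be the group of periods of the data. It may be $\{0\}$.

**Theorem 4 (asymptotics).** *Let $n\ge2$ and $\lambda>0$.*

(a) *For arbitrary smooth $c$ and $f$, one of the following holds:*

* *$\operatorname{dist}(\gamma_t(\mathbb S),\Gamma)\to\infty$ as $t\uparrow T$;*
* *$T=\infty$, and there are $t_j\to\infty$ and $p_j\in\Gamma$ such that $\tilde\gamma_{t_j}-p_j$ converges smoothly to a critical point of $\mathcal H$.*

*In the second case, if $c$ and $f$ are real analytic, then $\tilde\gamma_t$ itself converges smoothly to a critical point as $t\to\infty$.*

(b) *Suppose that $D^kc$ and $D^kf$ are bounded for every $k\ge1$. Then $T=\infty$, and $c$ and $f$ are bounded along the flow. There are $t_j\to\infty$ and $p_j\in\mathbb R^n$ such that $(c,f)(\cdot+p_j)\to(c_\infty,f_\infty)$ in $C^\infty_{\rm loc}$, and $\tilde\gamma_{t_j}-p_j$ converges smoothly to a critical point of the functional with data $(c_\infty,f_\infty)$.*

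(c) *If $c$ and $f$ are any affine maps, then $\tilde\gamma_t$ converges smoothly to a critical point of $\mathcal H$.*

Part (b) contains Wheeler's main theorem. Analyticity cannot be omitted from the last assertion of (a).

**Theorem 5 (non-convergence).** *Let $n\ge3$, $\lambda>0$ and $c(x)=x$. There are a smooth function $f$, constant outside a ball, and a round circle whose flow is global and bounded, but satisfies*
$$
\liminf_{t\to\infty}L(\gamma_t)=6\pi,\qquad\limsup_{t\to\infty}L(\gamma_t)=10\pi .
$$

The example can be chosen to satisfy both (ii) and (iii) above. Thus these two cases of [W, Theorem 1.9] are false as stated. The argument given there establishes continuity at finite times only.

### Method

A singularity can occur only if the curve becomes unbounded in finite time. The energy controls the $L^2(ds)$-length of a trajectory, but this alone does not control position, because the $L^2(ds)$ distance between curves is degenerate [MM]. For Theorem 1 we follow an exponentially smoothed maximum of $|\gamma|$, at a scale adapted to the data. For Theorem 3 we construct a functional that detects position and whose derivative involves $c$ only through $\kappa-c-f\tau$.

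## 2. Preliminaries

We write $\|\cdot\|$ for the $L^2(ds)$ norm, $X^\perp$ for the normal part of $X$, and $\nabla_sX=(\partial_sX)^\perp$. Put
$$
E_0=\mathcal H(\gamma_0),\qquad e=\kappa-c-f\tau .
$$
Since $\langle\kappa,c+f\tau\rangle=\partial_s\langle\tau,c\rangle-\langle Dc\,\tau,\tau\rangle$, we have
$$
\mathcal H=\frac12\|\kappa\|^2+\int W(\gamma,\tau)\,ds,\qquad
W(x,\xi)=\langle Dc(x)\xi,\xi\rangle+\tfrac12|c(x)+f(x)\xi|^2+\lambda. \tag{2}
$$
Under a normal variation $\phi$, the variations of $\tau$ and $ds$ are $\nabla_s\phi$ and $-\langle\kappa,\phi\rangle ds$. Together with the usual first variation of the bending energy, this gives
$$
V=-\nabla_s^2\kappa-\tfrac12|\kappa|^2\kappa+W\kappa-(\nabla_xW)^\perp+\nabla_s\big((\nabla_\xi W)^\perp\big). \tag{3}
$$
The last three terms have the form $A(\gamma,\tau)\kappa+B(\gamma,\tau)$.

We follow the gradient-flow definition in [W]. The expanded operator printed there differs from (3) in lower-order terms. For example, when $c=0$ and $f$ is constant it contains a term $f\nabla_s\kappa$, which the gradient does not.

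The identity $\frac d{dt}\mathcal H=-\|V\|^2$ gives
$$
\|e\|^2\le2E_0,\qquad\lambda L\le E_0,\qquad\int_0^T\|V\|^2dt\le E_0,\qquad\int_0^t\|V\|\,dt'\le\sqrt{E_0t}. \tag{4}
$$
Wirtinger's inequality applied to $\tau$ gives
$$
L\|\kappa\|^2\ge4\pi^2. \tag{5}
$$

The next lemma adapts the interpolation method of [DKS]. Write $\kappa_j=\partial_s^j\kappa$.

**Lemma 6.** *Suppose that on a time interval starting at $t_0$ we have $L+\|\kappa\|\le M$, and $|D^kc|+|D^kf|\le M_k$ along the curves for every $k\ge0$. Then on this interval, for every $m\ge1$,*
$$
\|\kappa_m\|^2(t)\le\max\{\|\kappa_m\|^2(t_0),C_m\},\qquad
\|\kappa_m\|^2(t)\le C_m\big(1+(t-t_0)^{-m/2}\big),
$$
*where $C_m$ depends only on $m,n,\lambda,M$ and the $M_k$.*

*Proof.* Let $Q^w_k$ denote a finite sum of multilinear expressions
$$
a[\kappa_{j_1},\dots,\kappa_{j_N}],\qquad N\ge0,\quad j_i\le k,\quad\sum_i(j_i+1)\le w,
$$
whose coefficients are polynomials in $\lambda$, $\tau$, and $c$, $f$ and their derivatives evaluated at $\gamma$. These coefficients are bounded, and $\partial_sQ_k^w=Q_{k+1}^{w+1}$.

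Since $\nabla_s^2\kappa=\kappa_2+3\langle\kappa,\kappa_1\rangle\tau+|\kappa|^2\kappa$, equation (3) reads $V=-\kappa_2+Q_1^3$. The commutation rule $\partial_t\partial_s=\partial_s\partial_t+\langle\kappa,V\rangle\partial_s$ gives $\partial_t\tau=-\kappa_3+Q_2^4$ and, by induction,
$$
\partial_t\kappa_m=-\kappa_{m+4}+Q_{m+3}^{m+5}.
$$
Hence
$$
\frac d{dt}\|\kappa_m\|^2+2\|\kappa_{m+2}\|^2=\int\langle\kappa_m,Q_{m+3}^{m+5}\rangle\,ds. \tag{6}
$$
A term on the right containing $\kappa_{m+3}$ has the form $a[\kappa_m,\kappa_{m+3}]$ or $a[\kappa_m,\kappa,\kappa_{m+3}]$. Integrate such terms by parts once. The right side becomes $\int Q_{m+2}^{2m+6}ds$, and each term contains at most one factor $\kappa_{m+2}$.

Put $X=1+\|\kappa_{m+2}\|$. Fourier series and Hölder's inequality give
$$
\|\kappa_j\|\le\|\kappa\|^{1-j/(m+2)}\|\kappa_{m+2}\|^{j/(m+2)}\qquad(0\le j\le m+2). \tag{7}
$$
Each component of $\kappa_j$ has mean zero, so $\|\kappa_j\|_\infty^2\le2\|\kappa_j\|\|\kappa_{j+1}\|$.

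In a term with $N\ge2$ factors, estimate the two factors of highest order in $L^2$ and the others in $L^\infty$. The integral is at most $CX^\theta$, where
$$
\theta=\frac{\sum j_i+(N-2)/2}{m+2}.
$$
If $N=2$, the numerator is at most $2m+3$. If $N\ge3$, it is at most $2m+5-N/2$. In both cases $\theta<2$. Terms with $N\le1$ contribute at most $CX$.

By Young's inequality, the right side of (6) is at most $\|\kappa_{m+2}\|^2+C$. By (7), $y=\|\kappa_m\|^2$ therefore satisfies
$$
y'\le C-C^{-1}y^{1+2/m}.
$$
Both bounds follow by ODE comparison. ∎

**Lemma 7.** *If $T<\infty$, then $\sup_{t<T}\max|\gamma_t|=\infty$.*

*Proof.* Suppose the flow stays in a ball. Then $W$ is bounded along the flow, so (2) gives $\|\kappa\|^2\le C(1+L)$. Consequently
$$
|L'|\le\|\kappa\|\|V\|\le C\sqrt{1+L}\,\|V\| .
$$
By (4), both $L$ and $\|\kappa\|$ are bounded on $[0,T)$. Lemma 6 now bounds all arclength derivatives of $\kappa$ and $V$ uniformly.

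We finish as in [DKS]. In the original parameter $u$, we have $\partial_t\log|\partial_u\gamma|=-\langle\kappa,V\rangle$. So $|\partial_u\gamma|$ is bounded above and away from zero. Differentiating this equation in $u$ and applying Gronwall's inequality inductively bounds every $\partial_u^k\gamma$. Thus $\gamma_t$ converges smoothly to an immersion as $t\uparrow T$, and local existence contradicts maximality. ∎

## 3. Proof of Theorem 1

Assume (A) or (B), and put $\varepsilon=1/(10+E_0)$. Call $\delta\in(0,\varepsilon]$ *admissible at time $t$* if $\omega(|x|)^2\le1/\delta$ at every point $x$ of $\gamma_t$.

**Lemma 8.** *Let $\delta$ be admissible, and let $h$ be a smooth function on the curve with $0<h\le1$ and $|\partial_sh|\le h/\delta$. Then*
$$
\|h\kappa\|^2\le4E_0+8\delta^{-2}\|h\|^2. \tag{8}
$$
*Moreover, $L>\delta$.*

*Proof.* Under (A), we have $\kappa=e^\perp+c^\perp$. Hence $|\kappa|^2\le2|e|^2+2\delta^{-2}$, and (8) follows from (4).

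Under (B), put $q=c_2+f_2\tau$. Then $|\kappa-q|^2\le2|e|^2+2\delta^{-2}$, and
$$
\partial_s\langle q,\tau\rangle=\langle Dc_2\,\tau,\tau\rangle+\langle\nabla f_2,\tau\rangle+\langle q,\kappa\rangle\ge-\delta^{-2}+\langle q,\kappa\rangle .
$$
Therefore
$$
|\kappa|^2+|q|^2=|\kappa-q|^2+2\langle q,\kappa\rangle\le2|e|^2+4\delta^{-2}+2\partial_s\langle q,\tau\rangle .
$$
Multiply by $h^2$ and integrate. The last term contributes
$$
-4\int h\,\partial_sh\,\langle q,\tau\rangle\,ds\le\|hq\|^2+4\delta^{-2}\|h\|^2 .
$$
Cancelling $\|hq\|^2$ proves (8).

If $L\le\delta$, then (5) and (8) with $h=1$ give $4\pi^2\le4E_0\delta+8\le12$, which is false. ∎

Let $\varrho(x)=\sqrt{1+|x|^2}$, so that $|\nabla\varrho|\le1$, and let $R(t)=\max\varrho(\gamma_t)$. For $\delta>0$ define
$$
Z_\delta=\int\exp\Big(\frac{\varrho(\gamma)-R}{\delta}\Big)ds,\qquad
\Phi_\delta=\delta\log\int\exp\Big(\frac{\varrho(\gamma)}{\delta}\Big)ds=R+\delta\log Z_\delta,
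$$
and
$$
\Psi_\delta=\max\{R,\Phi_\delta\}=R+\delta\log^+Z_\delta .
$$
The function $\Phi_\delta$ is smooth in $t$, and $\Psi_\delta$ is continuous in $t$. Since $\varrho(\gamma)\le R$, both $Z_\delta$ and $\Psi_\delta$ are nondecreasing in $\delta$.

**Lemma 9.** *Whenever $\delta$ is admissible,*
$$
\Psi_\delta-\tfrac12\le\Phi_\delta\le\Psi_\delta,\qquad
\Big|\frac d{dt}\Phi_\delta\Big|\le8\delta^{-1/2}\|V\| .
$$

*Proof.* Put $h=\exp((\varrho(\gamma)-R)/\delta)$. This function satisfies the hypotheses of Lemma 8. Since $L>\delta$, we may integrate over an arc of length $\delta$ centred at a maximum point of $\varrho(\gamma)$. This gives
$$
Z_\delta\ge\int_{-\delta/2}^{\delta/2}\exp(-|s|/\delta)\,ds\ge\delta/2 .
$$
As $\delta\le1/10$, it follows that $\Phi_\delta\ge R-\delta\log(2/\delta)\ge R-\frac12$. This proves the first assertion.

Next, $\|h\|^2\le Z_\delta$, and (8) gives
$$
\delta^2\|h\kappa\|^2\le4\delta+8Z_\delta\le16Z_\delta .
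$$
Hence
$$
\Big|\frac d{dt}\Phi_\delta\Big|
=\frac1{Z_\delta}\Big|\int h\,\langle\nabla\varrho-\delta\kappa,V\rangle\,ds\Big|
\le5Z_\delta^{-1/2}\|V\|\le8\delta^{-1/2}\|V\|.\qquad∎
$$

*Proof of Theorem 1.* For integers $j\ge1$, put $\delta_j=\varepsilon\,\omega(j)^{-2}$, and abbreviate $\Phi_j=\Phi_{\delta_j}$ and $\Psi_j=\Psi_{\delta_j}$. Then $\Psi_{j+1}\le\Psi_j$, and $\delta_j$ is admissible whenever $R\le j$. Fix an integer $j_0>\Psi_1(0)$.

Let $t<T$, and suppose that $J=\lfloor R(t)\rfloor>j_0$. For $j_0\le j\le J$ we have $\Psi_j(0)<j\le\Psi_j(t)$. Let $t_j\le t$ be the first time at which $\Psi_j=j$. On $[0,t_j]$ we have $R\le\Psi_j\le j$, so $\delta_j$ is admissible there.

For $j_0<j\le J$, the inequality $\Psi_{j-1}(t_j)\ge j$ shows that $t_{j-1}<t_j$. Moreover,
$$
\Phi_j(t_{j-1})\le\Psi_{j-1}(t_{j-1})=j-1,\qquad\Phi_j(t_j)\ge j-\tfrac12 .
$$
Lemma 9 therefore yields
$$
\frac1{\omega(j)}\le16\,\varepsilon^{-1/2}\int_{t_{j-1}}^{t_j}\|V\|\,dt' .
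$$
Summing and using (4), we obtain
$$
\int_{j_0+1}^{R(t)}\frac{dr}{\omega(r)}\le\sum_{j=j_0+1}^J\frac1{\omega(j)}\le16\sqrt{E_0t/\varepsilon}.
$$
If instead $J\le j_0$, then $R(t)<j_0+1$. Thus (1) holds on $[0,T)$. Since $\omega$ is an Osgood gauge, the flow is bounded on bounded time intervals. Lemma 7 gives $T=\infty$. ∎

## 4. Proof of Theorem 2

### Reduction to circles

Write $x=(x_1,x_2,y)$ with $y\in\mathbb R^{n-2}$. Put $r=(x_1^2+x_2^2)^{1/2}$ and $e_r=(x_1,x_2,0)/r$. Suppose that
$$
c=a(r,y)e_r+(0,0,b(r,y)),\qquad f=f(r,y).
$$
The circle $u\mapsto(r\cos2\pi u,r\sin2\pi u,y)$ has energy
$$
E(r,y)=\pi r\big[(r^{-1}+a)^2+|b|^2+f^2+2\lambda\big]. \tag{9}
$$
Along such a circle, $V$ is normal and rotation equivariant. It is therefore a constant multiple of $e_r$ plus a constant vector in the $y$-directions. It follows that the trajectories of $-\nabla^gE$ on $\{r>0\}$, where
$$
g=2\pi r\,(dr^2+|dy|^2),
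$$
are generalised Helfrich flows. By uniqueness, they are the flows starting from these circles. Coordinates of $y$ on which $E$ does not depend remain constant, and we omit them.

We use the following observation.

$(*)$ *Let $U\subset\{r>0\}$ be open, with $|\nabla^gE|_g^2\ge\mu>0$ on $U$. A trajectory starting in $U$ with energy less than $\inf_{\partial U}E$ stays in $U$, has finite lifetime, and eventually leaves every compact subset of $\{r>0\}$.*

Indeed, $E$ decreases, so the trajectory cannot meet $\partial U$. Since $E\ge0$ and $E'\le-\mu$, its lifetime is finite. The last assertion is the continuation theorem for ODEs.

Write $z=x_3$. In both examples below, $\overline U\cap\{z\le Z\}$ is a compact subset of $\{r>0\}$ for every $Z$, and $r\to0$ in $U$ as $z\to\infty$. So $(*)$ produces a flow with $z\to\infty$ and $|\kappa|=1/r\to\infty$ in finite time, as required.

### Part (a)

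For a constant $\Lambda\geq1$ to be chosen, put
$$
\sigma(z)=\Lambda\int_0^\infty\frac{\operatorname{sech}(z-z')}{\omega(z')}\,dz',\qquad G(z)=1+\int_z^\infty\sigma .
$$
Since $1/\omega$ is integrable, $\sigma$ is smooth, positive and integrable, and it tends to zero at infinity. It also satisfies
$$
|\sigma'|\le\sigma,\qquad\sigma(z)\ge\frac{\Lambda}{2\omega(z)}\quad(z\ge1). \tag{10}
$$
For the second inequality, restrict the integral to $[z-1,z]$.

Choose $z_0\ge2$ such that $\sigma\le\frac14$, $G<2$ and $8\lambda\sigma^2\le1$ on $[z_0-1,\infty)$. Fix smooth cutoffs $\chi$ and $\zeta$, where $\chi$ is supported in $(\frac12,2)$ and equals $1$ on $[\frac34,\frac54]$, while $\zeta=0$ on $(-\infty,-1]$ and $\zeta=1$ on $[0,\infty)$. With $v=r/\sigma(z)^2$, define
$$
c=\zeta(z-z_0)\,\chi(v)\,\sigma^{-2}\left[\Big(\frac{v-1}{\sqrt v}-\frac1v\Big)e_r+\sigma\sqrt{\frac Gv-2\lambda\sigma^2}\;e_3\right].
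$$
On the support of the cutoffs, the quantity $G/v-2\lambda\sigma^2$ lies in $[\frac14,4]$. This support avoids $\{r=0\}$, so $c$ is smooth on $\mathbb R^n$. On the support we also have $|\nabla v|+|De_r|\le C\sigma^{-2}$. Hence
$$
|c|\le C\sigma^{-2},\qquad|Dc|\le C\sigma^{-4},
$$
where $C$ depends only on the cutoffs. By (10) and $z\le|x|$, a sufficiently large $\Lambda$ gives $|c|\le\omega(|x|)^2$ and $|Dc|\le\omega(|x|)^4$.

Use the coordinates $(\alpha,z)$, where $r=\sigma^2+\alpha\sigma^3$, and let
$$
U=\{|\alpha|<1,\ z>z_0\}.
$$
Both cutoffs equal $1$ on $\overline U$, and (9) becomes
$$
E=\pi\big(\alpha^2+G(z)\big).
$$
Let $Y=\partial_z$ in these coordinates. Then $YE=-\pi\sigma$ and $|Yr|\le2\sigma^2+3\sigma^3\le1$. Thus $|Y|_g^2\le4\pi r\le5\pi\sigma^2$, and
$$
|\nabla^gE|_g^2\ge\frac{(YE)^2}{|Y|_g^2}\ge\frac\pi5 .
$$
On $\partial U$ we have $E\ge\pi G(z_0)$. The point $(\alpha,z)=(0,z_0+1)$ has smaller energy, so $(*)$ applies. ∎

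### Part (b)

Write $w=x_4$. For $r,z,w>0$ use the coordinates
$$
z,\qquad\alpha=z^5r^2-1,\qquad\beta=w^5/z-1 .
$$
Then $r=z^{-5/2}(1+\alpha)^{1/2}$ and $w=z^{1/5}(1+\beta)^{1/5}$. Formula (9) gives
$$
\frac E\pi=\frac{\alpha^2}r+rz^4\beta^2+rz^2w^2+2\lambda r. \tag{11}
$$
Let
$$
U=\{z>1,\ |\alpha|<10^{-2},\ |\beta|<10^{-2}\},\qquad
Y=z\partial_z-2\alpha\partial_\alpha-2\beta\partial_\beta .
$$
We compute
$$
\frac{Yr}r=-\frac52-\frac\alpha{1+\alpha},\qquad\frac{Yw}w=\frac15-\frac{2\beta}{5(1+\beta)} .
$$
On $U$, therefore, $Y$ multiplies the four terms of (11) by factors within $2/99$ of
$$
-\tfrac32,\quad-\tfrac52,\quad-\tfrac1{10},\quad-\tfrac52,
$$
respectively. In particular, $YE\le-E/20$. Also $|Y|_g^2\le Crz^2$ and $E\ge\pi rz^2w^2$. Consequently
$$
|\nabla^gE|_g^2\ge\frac{E^2}{400|Y|_g^2}\ge\mu_1rz^2w^4\ge\mu z^{3/10}\ge\mu
$$
on $U$, for positive constants $\mu_1$ and $\mu$.

The energy has a positive lower bound on $\partial U$. To see this, use the first term of (11) where $|\alpha|=10^{-2}$, the second where $|\beta|=10^{-2}$, and the third where $z=1$. On the other hand, along $\alpha=\beta=0$,
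$$
E/\pi=z^{-1/10}+2\lambda z^{-5/2}\to0\qquad(z\to\infty).
$$
So $(*)$ applies to these circles when $z$ is large. ∎

## 5. Proof of Theorem 3

Let $\nu$ be the anticlockwise rotation of $\tau$ by a right angle, and write $\kappa=k\nu$ and $V=v\nu$. Then $\partial_t(k\,ds)=v_{ss}\,ds$, and $\int k\,ds=2\pi N$ for a fixed integer $N\ne0$.

For $\phi\in C^\infty(\mathbb R^2)$, two integrations by parts give
$$
\frac d{dt}\int\phi(\gamma)k\,ds=\int v\big(2\langle\nabla\phi,\kappa\rangle+D^2\phi(\tau,\tau)\big)\,ds .
$$
For linear $\phi$, the integral on the left is a multiple of a coordinate of Steiner's curvature centroid. We add a term that cancels the contribution of $c$.

Choose a smooth one-form $\eta$ on $\mathbb R^2$ with
$$
d\eta=2\langle\nabla\phi,c\rangle\,dx_1\wedge dx_2 .
$$
Then
$$
\frac d{dt}\int_{\gamma_t}\eta=\int d\eta(V,\tau)\,ds=-2\int v\langle\nabla\phi,c\rangle\,ds .
$$
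Since $\kappa-c=e+f\tau$, the quantity $I(t)=\int\phi(\gamma)k\,ds+\int_{\gamma_t}\eta$ satisfies
$$
I'=\int v\big(2\langle\nabla\phi,e+f\tau\rangle+D^2\phi(\tau,\tau)\big)\,ds. \tag{12}
$$

By (4), $L\le\ell:=E_0/\lambda$. For $j\ge0$ put $a_j=1+\max|\gamma_0|+j(\ell+2)$. Let $t_j$ be the first time, if there is one, at which $\max|\gamma_t|=a_j$.

Suppose that $t_{j+1}$ exists. Take $\phi(x)=\varphi(|x|-a_j)$, where $\varphi$ is a fixed smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The first two derivatives of $\phi$ are bounded independently of $j$.

At time $t_j$, the curve lies in the disc $\{|x|\le a_j\}$. On this disc $\phi=0$ and $d\eta=0$, so $I(t_j)=0$.

At time $t_{j+1}$, the curve lies in a disc of radius $\ell$ whose centre has norm $a_{j+1}$. On this disc $\phi=1$ and $d\eta=0$, so $I(t_{j+1})=2\pi N$.

Between these times, $|f|\le\omega(a_{j+1})$ along the curve. By (12) and (4),
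$$
2\pi|N|\le C\big(\sqrt{E_0}+\sqrt\ell\,\omega(a_{j+1})\big)\int_{t_j}^{t_{j+1}}\|V\|\,dt .
$$
If $a_J\le\max|\gamma_t|<a_{J+1}$ with $J\ge1$, summation gives
$$
\frac1{\ell+2}\int_{a_1}^{a_{J+1}}\frac{dr}{\omega(r)}\le\sum_{j=1}^J\frac1{\omega(a_j)}\le C\sqrt t .
$$
This proves (1) on $[0,T)$, and Lemma 7 gives $T=\infty$. ∎

## 6. Proof of Theorem 4

Throughout this section, $L\le\ell=E_0/\lambda$. By (2), $\|\kappa\|$ is bounded as long as the curve lies in a fixed ball, so Lemma 6 applies there. For $p\in\Gamma$, the translate $\gamma_t-p$ is again a flow, with the same energy.

We first record a constant-speed estimate of the kind used by Rupp and Spener [RS]:
$$
\|\partial_t\tilde\gamma\|_{L^2(\mathbb S,du)}\le3\|\kappa\|\|V\|. \tag{13}
$$
To prove it, write $\partial_t\tilde\gamma=V+\xi\tau$, where $\xi(0)=0$. Differentiating $|\partial_u\tilde\gamma|=L$ gives $\partial_s\xi=\langle\kappa,V\rangle+L'/L$. Hence $|\xi|\le2\|\kappa\|\|V\|$. Also, by (5), the $L^2(du)$ norm of $V$ is $L^{-1/2}\|V\|\le\|\kappa\|\|V\|$.

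### The alternative in (a)

Suppose that the first alternative fails. Then there are $s_j\uparrow T$, $p_j\in\Gamma$ and $D<\infty$ such that the barycentre $b(t)=\int_{\mathbb S}\tilde\gamma_t\,du$ satisfies $|b(s_j)-p_j|\le D$.

As long as $|b-p_j|\le D+1$, the curve $\gamma_t-p_j$ lies in the ball of radius $D+1+\ell$. By (13), we then have $|b'|\le C\|V\|$, with $C$ independent of $j$. Since $\int_{s_j}^T\|V\|^2dt\to0$, for large $j$ the bound $|b-p_j|\le D+1$ persists on $[s_j,s_j+1]\cap[0,T)$. If $T$ were finite, the flow would be bounded, contrary to Lemma 7. Thus $T=\infty$.

The second estimate of Lemma 6 bounds $\tilde\gamma_t-p_j$ in every $C^m$ for $t\in[s_j+\frac12,s_j+1]$, uniformly in $j$. Choose $t_j$ in these intervals with $\|V(t_j)\|\to0$. By (5), the lengths are bounded away from zero. A subsequence of $\tilde\gamma_{t_j}-p_j$ therefore converges smoothly to an immersion $\gamma_*$ with $V(\gamma_*)=0$.

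### Convergence for analytic data

We use Simon's method [S], following its application to the elastic flow in [MP, P]. The abstract input is the following consequence of Chill's theorem [C]; see [P, Corollary 2.6].

> Let a Banach space $\mathcal X$ embed continuously and densely in a Hilbert space $\mathcal Y$. Let $\mathcal E$ be analytic near $0\in\mathcal X$, with $d\mathcal E(\phi)=\langle\mathcal M(\phi),\cdot\rangle_{\mathcal Y}$ for an analytic map $\mathcal M$ with values in $\mathcal Y$. Suppose that $\mathcal M(0)=0$ and that $d\mathcal M(0):\mathcal X\to\mathcal Y$ is Fredholm of index zero. Then, for some $\theta\in(0,\frac12]$ and $C$, the inequality $|\mathcal E(\phi)-\mathcal E(0)|^{1-\theta}\le C\|\mathcal M(\phi)\|_{\mathcal Y}$ holds near $0$.

Let $\mathcal X$ and $\mathcal Y$ be the spaces of $H^4$ and $L^2(du)$ normal fields along $\gamma_*$, and let $P$ be the normal projection along $\gamma_*$. Put $\mathcal E(\phi)=\mathcal H(\gamma_*+\phi)$. For $\gamma=\gamma_*+\phi$, formula (3) gives
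$$
\mathcal M(\phi)=-|\gamma'|\,PV(\gamma)=P\big[|\gamma'|^{-3}(\gamma'''')^\perp+F(\gamma,\gamma',\gamma'',\gamma''')\big],
$$
where primes denote $\partial_u$ and $F$ is real analytic on $\{\gamma'\ne0\}$.

Substitution into a real analytic function is an analytic operation on $C^0$, and $H^4\subset C^3$. So $\mathcal E$ and $\mathcal M$ are analytic near zero. Furthermore, $d\mathcal M(0)$ equals $L(\gamma_*)\nabla_s^4$ plus an operator of order at most three with smooth coefficients. The operator $1+\nabla_s^4:\mathcal X\to\mathcal Y$ is an isomorphism, by the Lax–Milgram theorem and elliptic regularity (see [MP, Section 2]). Lower-order terms are compact. Hence $d\mathcal M(0)$ is Fredholm of index zero.

Every curve sufficiently close to $\gamma_*$ in $C^5$ is a reparametrisation of a normal graph that is small in $H^4$. This follows by solving $\langle\gamma(\psi(u))-\gamma_*(u),\gamma_*'(u)\rangle=0$ for $\psi$ with the implicit function theorem. We conclude that
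$$
|\mathcal H(\gamma)-\mathcal H(\gamma_*)|^{1-\theta}\le C\|V(\gamma)\| \tag{14}
$$
on a $C^5$-neighbourhood $\mathcal U$ of $\gamma_*$.

The function $\Delta(t)=\mathcal H(\gamma_t)-\mathcal H(\gamma_*)$ decreases to zero. If it vanishes at a finite time, the flow is stationary from then on. Assume therefore that $\Delta>0$.

For $0<\epsilon\le1$ and large $j$, let $[t_j,t_j')$ be the maximal interval on which
$$
\|\tilde\gamma_t-p_j-\gamma_*\|_{L^2(du)}<\epsilon .
$$
On this interval the translated curves lie in a fixed ball. The first estimate of Lemma 6 bounds them in every $C^m$, independently of $j$ and $\epsilon$. By interpolation, we can fix $\epsilon$ so small that they lie in $\mathcal U$. Then (14) and (13) give
$$
-\frac d{dt}\Delta^\theta=\theta\Delta^{\theta-1}\|V\|^2\ge C^{-1}\|\partial_t\tilde\gamma\|_{L^2(du)},
$$
and hence
$$
\int_{t_j}^{t_j'}\|\partial_t\tilde\gamma\|_{L^2(du)}\,dt\le C\Delta(t_j)^\theta .
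$$
For large $j$, both the right side and $\|\tilde\gamma_{t_j}-p_j-\gamma_*\|_{L^2(du)}$ are less than $\epsilon/3$. This forces $t_j'=\infty$. So $\tilde\gamma_t$ converges in $L^2$, and by the uniform bounds it converges in every $C^m$. The limit is a critical point, because $\int_0^\infty\|V\|^2dt<\infty$. This proves (a).

### Parts (b) and (c)

Under the hypothesis of (b), condition (A) holds with $\omega(r)=C(1+r)$, so $T=\infty$. By (2),
$$
\|\kappa\|^2+\|c+f\tau\|^2\le2E_0+2\ell\sup|Dc| .
$$
By (5), $L$ is bounded away from zero.

Let $p$ be any point of $\gamma_t$. Along the curve, $|c-c(p)|+|f-f(p)|\le C\ell$. Since $\int\tau\,ds=0$,
$$
L\big(|c(p)|^2+f(p)^2\big)=\|c(p)+f(p)\tau\|^2\le C .
$$
Thus $c$ and $f$ are bounded along the flow, and Lemma 6 applies on $[0,\infty)$.

Choose $t_j\to\infty$ with $\|V(t_j)\|\to0$, and put $p_j=\gamma_{t_j}(0)$. By the Arzelà–Ascoli theorem, the translated data and the translated curves converge as asserted along a subsequence. Passing to the limit in (3) proves (b).

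If $c$ and $f$ are affine, then $\Gamma=\ker Dc\cap\ker Df$, and
$$
\operatorname{dist}(x,\Gamma)\le C\big(1+|c(x)|+|f(x)|\big).
$$
By (b), the first alternative in (a) is impossible. The data are analytic, so (c) follows. ∎

## 7. Proof of Theorem 5

We realise a spiralling planar gradient flow as a flow of circles. The potential is a version of the classical "Mexican hat" example; compare [PM] and [AMA].

In the $(r,z)$-plane, use polar coordinates about $(4,0)$:
$$
(r-4,z)=(1+d)(\cos\vartheta,\sin\vartheta).
$$
Set $F=0$ for $d\le0$, and
$$
F=\exp(-1/d)\left[1-\frac{(1+d)^2}{(1+d)^2+d^4}\sin\Big(\vartheta-\frac1d\Big)\right]\qquad\text{for }d>0 .
$$
This is a smooth function on the plane. On the spiral $\vartheta=1/d$,
$$
\partial_dF=d^2\mu(d),\qquad\frac{\partial_\vartheta F}{(1+d)^2}=-\mu(d),\qquad
\text{where }\ \mu(d)=\frac{\exp(-1/d)}{(1+d)^2+d^4}>0 .
$$

In the notation of Section 4, let $K\subset\mathbb R^n$ be the compact set on which $(r-4)^2+z^2\le4$ and $x_i=0$ for $i\ge4$. For a large constant $M$, the formula
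$$
f=\left(\frac{M+F(r,z)}r-\Big(r+\frac1r\Big)^2-|y|^2-2\lambda\right)^{1/2}
$$
defines a smooth positive function near $K$. Use a rotation-invariant cutoff to extend it to $\mathbb R^n$, unchanged near $K$ and equal to an arbitrarily prescribed constant outside a ball.

With $c(x)=x$, formula (9) gives $E=\pi(M+F)$ near $K$. At points of the spiral with $0<d\le1$, the gradient system is therefore
$$
\dot d=-\frac{d^2\mu(d)}{2r},\qquad\dot\vartheta=\frac{\mu(d)}{2r}.
$$
This vector field is tangent to the spiral, since $\frac{d}{dt}(1/d)=\dot\vartheta$.

The trajectory starting at $d=\vartheta=1$ thus follows the spiral and stays in $K$, where $2\le r\le6$. It exists for all time, with $d\downarrow0$ and $\vartheta\to\infty$. The corresponding circles have length
$$
L=2\pi\big(4+(1+d)\cos\vartheta\big),
$$
whose lower and upper limits are $6\pi$ and $10\pi$. ∎

In this example, $Dc$ is positive definite and invertible, and $f$ is bounded in $C^\infty$. Taking the constant value of $f$ near infinity larger than $\sqrt3\,E_0/\pi$ also ensures [W, Assumption 1.8], which is condition (iii), without changing the flow.

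## 8. Remaining questions

The results above do not decide whether a planar flow can blow up when its rotation number is zero, or when $f$ grows rapidly. They also do not determine the optimal polynomial degree for $n=2,3$.
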